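\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Sharp $L^q$ blow-up and regularization rates]
{Sharp $L^q$ blow-up and regularization rates for the superquadratic viscous Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for $u_t-\Delta u=|\nabla u|^p$, $p>2$, in a bounded domain of $\R^n$. Porretta and Souplet proved that $\|\nabla u(t)\|_\infty\ge c|t-T|^{-1/(p-2)}$ near the blow-up time and near the regularization time. We determine the minimal rates in all Lebesgue norms.

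In a smooth domain the threshold exponent is $q_*=(n+1)p/2-n$. For $n\ge2$ it is strictly smaller than the scale-invariant exponent $n(p-1)$. For every solution, $\|\nabla u(t)\|_q$ grows at least like $|t-T|^{-(1-q_*/q)/(p-2)}$ if $q>q_*$, and like $|\log|t-T||^{1/q_*}$ if $q=q_*$. For finite $q>q_*$ we show that the renormalized norm always has a limit, and we compute it. In every smooth domain there are solutions which attain all these rates and stay bounded in $W^{1,q}$ for $q<q_*$.

We also treat domains of class $C^s$, $s>1$. The optimal threshold depends on $s$ when $s<2+1/(p-1)$, and it tends to the scale-invariant exponent as $s\to1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain of $\R^n$ and let $p>2$. This paper concerns the size of the gradient near the singular times of the problem
\begin{equation}\label{VHJ}
\begin{cases}
u_t-\Delta u=|\nabla u|^p,& t>0,\ x\in\Omega,\\
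u=0,& t>0,\ x\in\partial\Omega,\\
u(0,x)=\phi(x),& x\in\Omega,
\end{cases}
\end{equation}
where $\phi\in X:=\{\phi\in C^1(\overline\Omega);\ \phi=0\text{ on }\partial\Omega\}$. When $\Omega$ is smooth, the following facts are known.

\begin{itemize}
\item[(a)] The classical solution may cease to exist at a finite time $T^*$. It stays bounded, and gradient blow-up (GBU) takes place on the boundary only \cite{SZ}.
\item[(b)] It extends to a unique global viscosity solution \cite{BDL}. This solution may take positive boundary values \cite{PS2}, and it is classical again after a last regularization time $T^r$ \cite{PZ}.
\item[(c)] Porretta and Souplet \cite[Theorems 2.1 and 2.2]{PS} proved that, in any dimension,
\begin{equation}\label{PSrate}
\|\nabla u(t)\|_\infty\ge c\,|t-T|^{-1/(p-2)}\quad\text{as } t\to T=T^*_-\ \text{ and as } t\to T=T^r_+ .
\end{equation}
Earlier versions of the first estimate are in \cite{CG,GH}.
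\end{itemize}

Later work on rates has also dealt with the sup norm. Attouchi and Souplet \cite{AS} obtained the matching upper bound for time-increasing solutions of an inhomogeneous problem in convex domains, for $p<3$. Mizoguchi and Souplet \cite{MS} classified the one-dimensional GBU rates. Chabi \cite{Ch} extended the GBU estimate in \eqref{PSrate} to unbounded data in a half-space.

Estimate \eqref{PSrate} says how large the gradient becomes, but not on how large a set. This leaves three questions:
\begin{itemize}
\item[(i)] for which $q$ must $\|\nabla u(t)\|_q$ become unbounded;
\item[(ii)] at what rate;
\item[(iii)] how the answers depend on the smoothness of $\partial\Omega$.
\end{itemize}

The exponent left invariant by the scaling of the equation is $q=n(p-1)$, see \cite{BSW}. The normal profile found by Filippucci, Pucci and Souplet \cite{FPS}, combined with interior regularity, shows that $\nabla u(T^*)\notin L^{n(p-1)}$. For the semilinear heat equation, too, it is the scale-invariant norm that is known to blow up under suitable assumptions \cite{MS2,MT}.

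The earlier work closest to ours is \cite{PS1}. It treats an isolated GBU point on a flat piece of boundary in the plane, for solutions with a monotonicity property in the tangential variable. The anisotropic final profile obtained there is not in $L^{(3p-4)/2}$, and for $p\le3$ it lies in the corresponding weak space. We know of no result below the exponent $n(p-1)$ for general solutions, and of none on finite $q$ at the regularization time.

We answer (i)--(iii) for all $p>2$, all $n$ and all initial data, at blow-up and at regularization. The estimate \eqref{PSrate} is recovered as the case $q=\infty$.

The method differs from the semigroup argument of \cite{PS}. We measure the distance between $u$ and the singular steady state. Outside a thin boundary layer, this difference nearly solves the linearized equation, whose one-dimensional version was used in \cite{MS}. Inside the layer it is controlled by barriers. The iteration over scales is an improvement of flatness in the spirit of Savin \cite{Sa} and De~Silva \cite{DS}, and it is started by the Liouville theorem of \cite{FPS}. The pointwise expansions use a dyadic decomposition, as in \cite{CZ,Wa}.

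\section{Main results}

We set $\beta=1/(p-1)$ and $\delta(x)=\dist(x,\partial\Omega)$. Throughout the paper, $\Omega$ is of H\"older class $C^s$ with
$$s\in(1,3)\setminus\{2,\,2+\beta\},$$
and we put
\begin{equation}\label{defq}
\gamma=\min(2,s-\beta),\qquad q_*=p-1+\frac{(n-1)(p-2)}{\gamma}.
\end{equation}
Smooth domains are covered by any $s>2+\beta$, and then $q_*=(n+1)p/2-n$. Since $\gamma>1-\beta$, we have $q_*<n(p-1)$ for $n\ge2$.

We denote by $u$ the global solution obtained by truncating the nonlinearity (see Section~\ref{Sec3}). In a smooth domain it is the viscosity solution.

\begin{defn}
A point $(t,a)\in(0,\infty)\times\partial\Omega$ is \emph{regular} if, in a neighborhood of it, $u$ vanishes on the boundary and $\nabla u$ is bounded. Otherwise it is \emph{singular}. Let $\Sigma(t)$ be the compact set of those $a$ for which $(t,a)$ is singular. We call $t$ a \emph{singular time} if $\Sigma(t)\neq\emptyset$. A \emph{transition time} is a singular time $T$ which is an endpoint of an open interval $I$ free of singular times.
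\end{defn}

The first and last singular times, $T^*$ and $T^r$, are transition times. In a smooth domain the transition times are those considered in \cite[Theorem 4.1]{PS}. Below, $t\to T$ always means $t\to T$ with $t\in I$.

\subsection{Minimal rates in Lebesgue norms}

\begin{thm}\label{T1}
Let $\phi\in X$ and let $T$ be a transition time. There exist $c,C>0$ such that
\begin{equation}\label{distr}
\bigl|\bigl\{x\in\Omega;\ |x-a|\le C\Lambda^{-(p-2)/\gamma},\ |\nabla u(t,x)|\ge\Lambda\bigr\}\bigr|\ge c\,\Lambda^{-q_*}
\end{equation}
whenever $a\in\Sigma(T)$, $t\in I\cup\{T\}$ and $C\le\Lambda\le c|t-T|^{-1/(p-2)}$. Consequently $\nabla u(T)\notin L^{q_*}(\Omega)$ and, as $t\to T$,
\begin{align}
\|\nabla u(t)\|_q&\ge c_q\,|t-T|^{-\frac1{p-2}\left(1-\frac{q_*}{q}\right)},\qquad q_*<q\le\infty,\label{rateq}\\
\|\nabla u(t)\|_{q_*}&\ge c\,\bigl|\log|t-T|\bigr|^{1/q_*}.\label{ratelog}
\end{align}
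\end{thm}

\subsection{Exact asymptotics in smooth domains}

When $s>2+\beta$, the solution has a second order expansion at each $a\in\Sigma(T)$, see \eqref{blowup} below. This expansion defines a number $\ell_a\ge0$ and a nonnegative symmetric matrix $A_a$ of size $n-1$, both bounded uniformly in $a$. We say that $a$ is \emph{nondegenerate} if $\ell_a\det A_a>0$.

\begin{thm}\label{T2}
Let $s>2+\beta$, let $\phi\in X$ and let $T$ be a transition time. For every $q\in(q_*,\infty)$,
\begin{equation}\label{exact}
\lim_{t\to T}\,|t-T|^{\frac{q-q_*}{p-2}}\,\|\nabla u(t)\|_q^q
=c_{n,p,q}\sum_{a\in\Sigma(T)}\ell_a^{-\frac{q-q_*}{p-2}}(\det A_a)^{-1/2}\ \in(0,\infty],
\end{equation}
where
$$c_{n,p,q}=\frac1{q-p+1}\int_{\R^{n-1}}\bigl[(p-2)(1+|\xi|^2)\bigr]^{-\frac{q-p+1}{p-2}}\,d\xi .$$
The limit is finite if and only if all points of $\Sigma(T)$ are nondegenerate. In that case $\Sigma(T)$ is finite and, as $t\to T$,
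\begin{equation}\label{upper}
|\nabla u(t,x)|\le C\Bigl(\delta^{1-\beta}(x)+|t-T|+\dist(x,\Sigma(T))^\gamma\Bigr)^{-1/(p-2)}\quad\text{in }\Omega .
\end{equation}
\end{thm}

\subsection{Optimality}

If $\Sigma(T)$ is finite and \eqref{upper} holds, then $|\{|\nabla u(t)|>\Lambda\}|\le C\Lambda^{-q_*}$, and this set is empty for $\Lambda>C|t-T|^{-1/(p-2)}$. Hence \eqref{rateq} and \eqref{ratelog} can be reversed, and $\|\nabla u(t)\|_q$ stays bounded for every $q<q_*$. The next theorem therefore shows that Theorem~\ref{T1} is sharp.

\begin{thm}\label{T3}
Assume one of the following.
\begin{itemize}
\item[(i)] $s>2+\beta$, and $\Omega$ is any bounded domain of class $C^s$.
\item[(ii)] $s<2+\beta$, $n\ge2$, and $\Omega$ is the $C^s$ domain described in Subsection~\ref{rough}, which is smooth except at one point.
\end{itemize}
Then there exists $\phi\in X$, $\phi\ge0$, with $T^*<T^r<\infty$, such that $\Sigma(T^*)$ and $\Sigma(T^r)$ are finite and \eqref{upper} holds both as $t\to T^*_-$ and as $t\to T^r_+$.
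\end{thm}

\begin{rem}
(a) In a smooth domain, the source term $|\nabla u|^p$ blows up in $L^1$ for every GBU solution if and only if $(n-1)p\le2n$.

(b) By Theorem~\ref{T2}, in a smooth domain, if \eqref{rateq} is attained up to a constant for one $q\in(q_*,\infty)$ along one sequence of times, then all the rates of Theorem~\ref{T1} are attained.

(c) The cases $s=2$ and $s=2+\beta$ are covered by Theorem~\ref{T1} applied with any smaller $s$. Since $q_*$ is continuous in $s$, formula \eqref{defq} still gives the optimal threshold for these two classes of domains. We do not decide the endpoint estimates there. Nor do we prove an analogue of \eqref{exact} for $q=\infty$ or for $s<2+\beta$.
\end{rem}

Section~\ref{Sec3} gathers preliminary facts, and Section~\ref{Sec4} deals with the boundary layer. Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections~\ref{Sec5}, \ref{Sec6} and \ref{Sec7}. Two lemmas on the linearized operator are proved in the appendix.

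\section{Preliminary facts}\label{Sec3}

We write $s_0=\min(s,2)$, $\sigma=\beta/2$ and $\cN w=w_t-\Delta w-|\nabla w|^p$. Balls in space-time refer to the distance $d(t,x)=(t^2+|x|^4)^{1/4}$.

A \emph{boundary point} is a point $z=(t_0,a)\in(0,\infty)\times\partial\Omega$. \emph{Coordinates at $z$} are orthonormal coordinates $(t,x)=(t,y,x_n)$ with origin $z$, in which $e_n$ is the inner normal $\nu(a)$. If $n=1$, the variable $y$ is absent. In these coordinates we set
$$Q_r(z)=\{d<r\}\cap(\R\times\Omega),\qquad Q_r^+=\{d<r,\ x_n>0\},$$
and it is understood that $r^2<t_0$.

\subsection{The global solution}

Let $u_k$ solve \eqref{VHJ} with $|\xi|^p$ replaced by $\min(|\xi|^p,k^{p-2}|\xi|^2)$. The sequence $u_k$ increases to a function $u\in C([0,\infty)\times\overline\Omega)$, which solves $\cN u=0$ classically in $(0,\infty)\times\Omega$ and has bounded gradient for small times. For each $t_0>0$,
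\begin{equation}\label{basic}
u\ge-C\delta,\qquad |u_t|\le M,\qquad |\nabla u|\le C\delta^{-\beta}\qquad\text{in }[t_0,\infty)\times\Omega .
\end{equation}
For smooth domains this is \cite[Theorems 3.1, 3.2 and Lemma 10.1]{PS}. Lemma 10.1 is an interior estimate, valid in any domain. The boundary enters the construction at three places, and the class $C^s$ suffices for each of them.
\begin{itemize}
\item The existence of the $u_k$ and their uniform gradient bound for small times use the estimates $|e^{t\Delta}\phi|\le C\delta$, $\|\nabla e^{t\Delta}\phi\|_\infty\le C\|\nabla\phi\|_\infty$ and $\|\nabla e^{t\Delta}f\|_\infty\le Ct^{-1/2}\|f\|_\infty$. These hold in $C^s$ domains by the boundary estimates of \cite{Li}. The $u_k$ are global because $\exp(k^{p-2}u_k)-1$ is subcaloric, so that $|u_k|\le C_k\delta$.
\item For small times $u_t\in L^2$, by the energy estimate. The difference quotients in time solve a linear equation with bounded drift and zero boundary values, so $u_t$ is bounded at small positive times. The maximum principle for $u_k(t+\tau)-u_k(t)$ propagates this bound.
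\item The continuity of $u$ up to the boundary follows from the last two bounds in \eqref{basic}.
\end{itemize}

We have $u_k\le u$, $\cN u_k\le0$ and $u_k=0$ on $\partial\Omega$. Hence, \emph{to compare $u$ with a supersolution, it suffices on $\partial\Omega$ that the latter be nonnegative}.

Suppose that $\cN u=0$ in a ball of radius $r$, where the oscillation of $u$ is at most $H$. By \cite[Theorem 8]{CS}, which refines an estimate of \cite{SZ}, we have $|\nabla u|\le C(H/r+(H/r^2)^{1/p})$ in any smaller concentric ball. If $H\le C_0r^{1-\beta}$, then $u$ solves a linear equation with drift $O(1/r)$, and therefore
\begin{equation}\label{interior}
|\nabla u|\le C(C_0)\,H/r\quad\text{in the ball of radius } r/2 .
\end{equation}
In particular, a boundary point is regular as soon as $u\le C\delta$ near it.

\subsection{Approximate steady states}

Let $U(r)=c_pr^{1-\beta}$ with $c_p=\beta^\beta/(1-\beta)$. Then $U''=-(U')^p=-\beta U'/r$ and $(p-2)U=(U')^{2-p}$. For $m\in\R$ we set
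$$\alpha(m)=U^{-1}(\max(-m,0)),\qquad W(m,r)=m+U(r+\alpha(m)).$$
For $m<0$ this is a regular steady state vanishing at $r=0$. For $m\ge0$ it is $U+m$. We have $W\ge0$, $0\le\partial_mW\le1$, and
\begin{equation}\label{Wprop}
m\le W(m,r)-U(r)\le\min\bigl(m_+,\ m+\alpha(m)U'(r)\bigr),\qquad
W(-S,r)\le Cr\bigl(r+S^{\frac1{1-\beta}}\bigr)^{-\beta}
\end{equation}
for $S>0$. For a function $\varrho(x)$ and a constant $\alpha$,
\begin{equation}\label{NU}
\cN[U(\varrho+\alpha)]=-\frac{U'(\varrho+\alpha)}{\varrho+\alpha}\bigl(E(\varrho)+\alpha\Delta\varrho\bigr),\qquad
E(\varrho):=\varrho\Delta\varrho+\beta\bigl(|\nabla\varrho|^p-|\nabla\varrho|^2\bigr).
\end{equation}

\begin{lem}\label{Lrho}
There exists $\rho\in C^1(\overline\Omega)$, with locally H\"older second derivatives in $\Omega$, such that $c\delta\le\rho\le C\delta$, $\nabla\rho=\nu$ on $\partial\Omega$, and
$$|D^2\rho|\le C\rho^{s_0-2},\qquad -C\rho^{s-1}\le E(\rho)\le0\quad\text{in }\Omega .$$
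If $\Omega$ is invariant under a linear isometric involution, so is $\rho$. If $s<2$, or if the curvatures vanish at $a\in\partial\Omega$, then $|\nabla\rho-\nu(a)|\le C|x-a|^{s-1}$.
\end{lem}

\begin{proof}
If $s<2$, let $\rho_0$ be the Whitney extension \cite[Ch.~VI]{St} of the jet $(0,\nu)$ on $\partial\Omega$. Then $|D^2\rho_0|\le C\delta^{s-2}$, and hence $E(\rho_0)=O(\delta^{s-1})$.

If $s>2$, then $\delta\in C^s$ near $\partial\Omega$. Let $f$ be the Whitney extension of the boundary values of $-\Delta\delta/(4-2\beta)$, so that $f\in C^{s-2}$ and $|D^jf|\le C\delta^{s-2-j}$ for $j=1,2$. For $\rho_0=\delta+f\delta^2$ we find
$$E(\rho_0)=\delta\bigl(\Delta\delta+(4-2\beta)f\bigr)+O(\delta^{s-1})=O(\delta^{s-1}).$$
If the curvatures vanish at $a$, then $|D^2\rho_0|\le C|x-a|^{s-2}$. In both cases the extension can be symmetrized.

Next let $\rho_1=\rho_0-K\rho_0^s$. As $\delta\to0$, we have $E(\rho_1)=E(\rho_0)-K(s(s-\beta)+o(1))\rho_0^{s-1}$, which is negative for large $K$. Finally define $\rho$ by $U(\rho)=\psi(U(\rho_1))$, where $\psi$ is smooth and concave, equals the identity near $0$, and is constant beyond a small value. Since $0\le\psi'\le1$ and $\psi''\le0$, we have $\cN[U(\rho)]\ge0$, that is, $E(\rho)\le0$.
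\end{proof}

In coordinates at a boundary point, it follows that $|\nabla\rho-e_n|\le C|x|^{s_0-1}$ and $|\rho-x_n|\le C|x|^{s_0}$.

Let $\rho_\pm=\rho$ if $s>2$, and $\rho_\pm=\rho\mp K\rho^s$ with $K$ large if $s<2$. Near $\partial\Omega$ we then have $\pm\Delta\rho_\pm\le C$ and $|E(\rho_\pm)|\le C\rho^{s-1}$. By \eqref{NU}, for $0\le\mu\le1/2$ and $\rho$ small,
\begin{equation}\label{barrier}
\pm\,\cN\bigl[(1\mp\mu)W(m,\rho_\pm)\bigr]\ge\bigl(c\mu-C\rho^{s-1}-C\alpha(m)\bigr)\bigl(\rho_\pm+\alpha(m)\bigr)^{-1-\beta}.
\end{equation}

\subsection{The linearized operator}

From now on we write
$$v=u-U(\rho),\qquad \cL=\partial_t-\Delta-\frac{1+\beta}{x_n}\,\partial_{x_n}.$$

\begin{lem}\label{Leq}
Use coordinates at a boundary point. Let $(t,x)$ be such that $|x|$ and $|x|^{s_0}/x_n$ are small. Let $B$ be the ball of radius $c_0x_n$ around it, with $c_0\le1/4$, and let $H\le C_0x_n^{1-\beta}$. The following holds at $(t,x)$, with $C=C(\Omega,p,c_0,C_0)$.
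\begin{itemize}
\item[(i)] If $|v|\le H$ in $B$ and $x_n^{s-\beta}\le C_0H$, then, with $\eps=Hx_n^{\beta-1}+|x|^{s_0}/x_n$,
$$x_n^2|\cL v|\le C(\eps H+x_n^{s-\beta}),\qquad x_n^2|\cL u_t|\le C\eps\sup\nolimits_B|u_t| .$$
\item[(ii)] If $|u-U(x_n)|\le H$ in $B$, then $x_n^2|\cL(u-U(x_n))|\le CH^2x_n^{\beta-1}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $F(\xi)=|\xi|^p$. By \eqref{interior}, $|\nabla u|\le Cx_n^{-\beta}$ in half of $B$. We have
$$v_t-\Delta v-b\cdot\nabla v=O(x_n^{s-2-\beta}),\qquad b=\int_0^1\nabla F\bigl(\nabla U(\rho)+\tau\nabla v\bigr)\,d\tau=O(1/x_n).$$
Linear estimates give $|\nabla v|\le CH/x_n$. Now $\nabla F(\nabla U(\rho))=(1+\beta)\rho^{-1}|\nabla\rho|^{p-2}\nabla\rho$, and $|D^2F|\le Cx_n^{\beta-1}$ on the relevant range. So both $b$ and $\nabla F(\nabla u)$ differ from $(1+\beta)e_n/x_n$ by at most $C\eps/x_n$. This gives the first bound in (i).

The second follows because $u_t$ solves the linear equation with drift $\nabla F(\nabla u)$, whence $|\nabla u_t|\le C\sup_B|u_t|/x_n$. Assertion (ii) is the same computation with the exact solution $U(x_n)$ in place of $U(\rho)$.
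\end{proof}

The polynomials that occur below have the form
\begin{equation}\label{poly}
P=c+b\cdot y+\ell t-Ay\cdot y+kx_n^2,
\end{equation}
and $t$ counts twice in the degree. The next two lemmas are proved in the appendix. The first is of a known type; see \cite{AFV} for energy solutions.

\begin{lem}\label{Lreg}
Let $\cL V=0$ and $|V|\le x_n^{-\sigma}$ in $Q_1^+$. Then $V$ and its derivatives in $(t,y)$ extend continuously to $\{x_n=0\}$, and each of them is bounded in $Q^+_{1/2}$ by a constant independent of $V$. For $j=0,1,2$ there is a polynomial $P$ of the form \eqref{poly}, of degree at most $j$ and with bounded coefficients, such that $|V-P|\le Cd^{j+1}$ in $Q^+_{1/2}$.
\end{lem}

We write $V^0(t,y)$ for the trace of $V$ on $\{x_n=0\}$. The second lemma shows that a thin layer can be ignored in a pointwise Schauder estimate.

\begin{lem}\label{Lthin}
Let $m\in[0,2]$, $\kappa\in(0,1)$ and $0<\omega\le\kappa\sigma/2$, with $m+\omega<\lfloor m\rfloor+1$. Let $D=d+r_0$ with $r_0\in[0,1/4]$. Assume that $\cL w$ is locally H\"older continuous and that
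$$|w|\le D^{m-\omega},\qquad x_n^2|\cL w|\le D^{m+\omega}\qquad\text{in }\{d<1,\ x_n>D^{1+\kappa}\}.$$
Then there is a polynomial $P$ of the form \eqref{poly}, of degree at most $m$ and with coefficients bounded by $C$, such that
$$|w-P|\le CD^{m+\omega}(D/x_n)^\sigma\qquad\text{in }\{d<1/4,\ x_n>3D^{1+\kappa}\}.$$
The constant $C$ does not depend on $w$ or $r_0$.
\end{lem}

\section{The boundary layer}\label{Sec4}

The following lemma carries information on $v$ from a level set of $\rho$ down to the boundary.

\begin{lem}\label{Llayer}
There exist $\theta_0,C_1>0$, depending only on $\Omega$ and $p$, with the following property. Let $z$ be a boundary point, let $R,h,S>0$ and $|m|\le S$, and assume
$$\theta:=\frac hR+\frac{h^{s-\beta}}S+\bigl(Sh^{\beta-1}\bigr)^{1/(p-2)}\le\theta_0 .$$
Set $\Gamma=Q_R(z)\cap\{\rho=h\}$ and $Q'=Q_{R/2}(z)\cap\{\rho\le h\}$.
\begin{itemize}
\item[(i)] If $v\le S$ in $Q_R(z)$ and $v\le m$ on $\Gamma$, then $u\le W(m+C_1\theta S,\rho)$ in $Q'$.
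\item[(ii)] If $v\ge-S$ in $Q_R(z)$ and $v\ge m$ on $\Gamma$, then $u\ge W(m-C_1\theta S,\rho)$ in $Q'$.
\end{itemize}
\end{lem}

\begin{proof}
We have $h^{s-1}\le\theta^{p-1}$, so $h$ is small. Put $m'=m\pm C_1\theta S$, the upper signs referring to (i). We shall have $C_1\theta_0\le1$. Thus $|m'|\le2S$ and $\alpha:=\alpha(m')\le C\theta Sh^\beta\le h$, with $C$ independent of $C_1$.

Let $\zeta$ be a cut-off function on the scale $R$, equal to $0$ for $d\le R/2$ and to $1$ for $d\ge3R/4$. In $Q=Q_R(z)\cap\{\rho<h\}$ consider
$$\Psi_\pm=(1\mp\mu)W(m',\rho_\pm)\pm4S\zeta,\qquad \mu=C_2\theta Sh^{\beta-1}.$$
Since $S/R\le\theta S/h\le h^{-\beta}$, the term $4S\zeta$ changes $\cN\Psi_\pm$ by at most
$$C\Bigl(\frac S{R^2}+\frac S{R(\rho_\pm+\alpha)}\Bigr)\le C\theta Sh^{\beta-1}(\rho_\pm+\alpha)^{-1-\beta}.$$
Also $\rho^{s-1}+\alpha\le C\theta Sh^{\beta-1}$ in $Q$. By \eqref{barrier}, we get $\pm\cN\Psi_\pm>0$ for $C_2$ large. Moreover,
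$$|\Psi_\pm\mp4S\zeta-W(m',\rho)|\le C_3\theta S\ \text{ in }Q,\qquad |W(m',h)-U(h)-m'|\le C_3\theta S .$$
Take $C_1=2C_3$, and then $\theta_0$ small. By \eqref{Wprop}, we have $\pm(\Psi_\pm-u)\ge0$ on $\Gamma$ and on $\{d=R\}$.

Since $\Psi_+\ge0$, the comparison principle gives $u\le\Psi_+$. In $Q'$ we have $\Psi_+\le W(m',\rho)$, and (i) follows. Likewise $\Psi_-\ge W(m',\rho)$ in $Q'$, so (ii) will follow from $u\ge\Psi_-$. If $m'\le0$, then $\Psi_-\le0\le u$ on $\partial\Omega$, and the comparison principle applies.

If $m'>0$, replace $U(\rho_-)$ by $U(\rho_--\eta)$ in $\Psi_-$, and work in $Q\cap\{\rho_->\eta\}$. In \eqref{NU} this adds the term $\eta\Delta\rho_-=O(\eta^{s_0-1})$, so for small $\eta$ we still have a strict subsolution. It has infinite inward slope on $\{\rho_-=\eta\}$, where $u$ is smooth. Its difference with $u$ therefore cannot have a positive maximum there. So it lies below $u$, and we let $\eta\to0$.
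\end{proof}

We shall mostly use Lemma~\ref{Llayer} in the following form.

\begin{lem}\label{Ltransfer}
Let $u_j$ be solutions in $\Omega$, let $z_j$ be boundary points, and let $r_j\to0$ and $S_j>0$ satisfy
$$r_j^{s-\beta}=O(S_j),\qquad S_j=o(r_j^{1-\beta}).$$
In coordinates at $z_j$, set $\hat v_j(t,x)=S_j^{-1}v_j(r_j^2t,r_jx)$. Assume that, for some $L>0$, the $\hat v_j$ are uniformly bounded for $d<L$. Let $V$ be continuous in $Q_L^+$ up to $\{x_n=0\}$. Let $z'_j$ be boundary points whose rescaled coordinates converge to $z'$, with $d(z')<L$.
\begin{itemize}
\item[(i)] Suppose $\limsup\hat v_j\le V$ locally uniformly in $Q_L^+$. Then for each $\eta>0$ there is $c>0$ such that, for large $j$,
$$u_j\le W\bigl((V(z')+\eta)S_j,\rho\bigr)\quad\text{in }Q_{cr_j}(z'_j).$$
In particular, if $V(z')<0$, then $z'_j$ is regular for large $j$.
\item[(ii)] Suppose $\liminf\hat v_j\ge V$ locally uniformly in $Q_L^+$. Then the reverse inequality holds, with $V(z')-\eta$. In particular, if $V(z')>0$, then $u_j(z'_j)>0$ for large $j$.
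\end{itemize}
\end{lem}

\begin{proof}
Choose $c_1$ such that $|V-V(z')|<\eta/4$ within distance $2c_1$ of $z'$. Apply Lemma~\ref{Llayer} at $z_j'$ with $R=c_1r_j$, $h=c_2r_j$, $S=CS_j$ and $m=(V(z')\pm\eta/2)S_j$. Since $\theta\le c_2/c_1+Cc_2^{s-\beta}+o(1)$, we have $C_1\theta S\le\eta S_j/2$ for $c_2$ small and $j$ large.
\end{proof}

\section{On the minimal rates. Proof of Theorem~\ref{T1}}\label{Sec5}

The main step is to show that $v=O(d^\gamma)$ at singular points. The constants in the first two propositions do not depend on the solution. This will be used in Section~\ref{Sec7}.

\begin{prop}\label{Pgrowth}
Let $\gamma_1=\gamma$ if $s<2+\beta$, and let $\gamma_1\in(1,2)$ be arbitrary otherwise. There exist $\eps_0,C>0$ with the following property. Assume that $u(T,\cdot)=0$ on $\partial\Omega$, that $z=(T,a)$ is singular, and that
\begin{equation}\label{flat}
|v|\le S\ \text{ in }Q_R(z),\qquad R^{s-\beta}\le S\le\eps_0R^{1-\beta}.
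\end{equation}
Then $|v|\le CS(d/R)^{\gamma_1}$ in $Q_R(z)$.
\end{prop}

\begin{proof}
{\bf Step 1.} {\it One scale.} We claim that there are $\vartheta,\eps_1\in(0,1/2)$ such that
$$|v|\le S\text{ in }Q_r(z)\quad\text{and}\quad \eps_1^{-1}r^{s-\beta}\le S\le\eps_1r^{1-\beta}
\quad\Longrightarrow\quad |v|\le\vartheta^{\gamma_1}S\text{ in }Q_{\vartheta r}(z).$$
Suppose that this fails, for a value of $\vartheta$ fixed below, along a sequence $u_j,z_j,r_j,S_j$ with $\eps_1\to0$. Then $r_j\to0$. Define $\hat v_j$ as in Lemma~\ref{Ltransfer}. By Lemma~\ref{Leq}(i), $\cL\hat v_j\to0$ locally uniformly in $Q_1^+$. So a subsequence converges locally uniformly to a solution of $\cL V=0$ with $|V|\le1$. By Lemma~\ref{Lreg}, $V$ is continuous up to the boundary.

We now apply Lemma~\ref{Ltransfer}. Since $z_j$ is singular, $V^0(0,0)\ge0$. Since $u_j$ vanishes on $\partial\Omega$ at the time of $z_j$, we have $V^0(0,y)\le0$ for all $y$. Hence $V^0$ and $\nabla_yV^0$ vanish at the origin. Lemma~\ref{Lreg} gives $|V|\le C_*d^2$, with $C_*=C_*(n,p)$.

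Recall that $|W(m,\cdot)-U|\le|m|$. Using Lemma~\ref{Ltransfer} near the boundary, and local uniform convergence away from it, we obtain
$$\limsup_j\ \sup_{d<\vartheta}|\hat v_j|\le C_*\vartheta^2 .$$
This is a contradiction if $\vartheta$ is chosen so that $C_*\vartheta^2<\vartheta^{\gamma_1}$.

\smallskip
{\bf Step 2.} {\it Iteration.} Take $\eps_0=\eps_1^2$. Since $1-\beta<\gamma_1\le s-\beta$, the pairs $(\vartheta^iR,\ \vartheta^{i\gamma_1}S/\eps_1)$ satisfy the size conditions of Step 1 for all $i\ge0$. The conclusion follows by induction.
\end{proof}

\begin{prop}\label{Pexp}
Let $s>2+\beta$ and $\omega=\min(\beta/16,\,s-2-\beta)$. Make the assumptions of Proposition~\ref{Pgrowth}, with $\gamma_1=2-\omega$. Then, in coordinates at $z$, there is a polynomial $P=\ell t-Ay\cdot y+kx_n^2$ with $|P|\le CS(d/R)^2$, such that
\begin{equation}\label{expansion}
|v-P|\le CS\,(d/R)^{2+\omega}(d/x_n)^\sigma\qquad\text{for } d<R/8,\quad x_n>Cd\,(d/R)^{1/4}.
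\end{equation}
\end{prop}

\begin{proof}
Let $w(t,x)=S^{-1}v(R^2t/4,Rx/2)$, so that $|w|\le Cd^{2-\omega}$. In $\{d<1,\ x_n>d^{5/4}\}$, Lemma~\ref{Leq}(i) applies with $\eps\le C(d^{2-\omega}x_n^{\beta-1}+d^2/x_n)\le Cd^{1/2}$. It yields
$$x_n^2|\cL w|\le C(d^{5/2-\omega}+d^{s-\beta})\le Cd^{2+\omega}.$$
Apply Lemma~\ref{Lthin} with $m=2$, $\kappa=1/4$ and $r_0=0$. The terms of degree $0$ and $1$ in the polynomial vanish, because $|w|\le Cd^{2-\omega}$.
\end{proof}

\begin{prop}\label{Pgamma}
Let $T$ be a transition time. Then \eqref{flat} holds at every $(T,a)$ with $a\in\Sigma(T)$, for some $R,S$ independent of $a$. Moreover, uniformly in $a$,
\begin{equation}\label{gamma}
|v|\le Cd^\gamma\quad\text{near }(T,a).
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1.} {\it Flatness.} By continuity, $u(T,\cdot)=0$ on $\partial\Omega$. Let $a_j\in\Sigma(T)$ and $r_j\to0$. In coordinates at $(T,a_j)$, consider $r_j^{\beta-1}u(r_j^2t,r_jx)$. By \eqref{basic}, a subsequence converges, locally uniformly up to the boundary, to a function $w(x)$ independent of $t$. This function is continuous in $\{x_n\ge0\}$, solves $-\Delta w=|\nabla w|^p$ in $\{x_n>0\}$, and vanishes on $\{x_n=0\}$. By \cite[Theorem 1.1]{FPS}, every such function depends only on $x_n$. Thus $w=0$, or $w=W(-m,x_n)$ for some $m\ge0$.

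If $w\ne U$, then $w\le W(-m,x_n)$ for some $m>0$. Apply Lemma~\ref{Llayer}(i) with $S=mr_j^{1-\beta}$, $h=Lr_j$ and $R=L^2r_j$. For $L$ large and then $j$ large, $\theta$ is small and $v\le-S/2$ on $\Gamma$. So $(T,a_j)$ is regular, which is a contradiction. Hence $w=U$, and \eqref{flat} holds for small $R$ with $S=\eps_0R^{1-\beta}$.

\smallskip
{\bf Step 2.} {\it Proof of \eqref{gamma}.} If $s<2+\beta$, this is Proposition~\ref{Pgrowth}. Let $s>2+\beta$, let $r$ be small and set $h=r^{1+\omega}$. We have $|v|\le Cr^{2-\omega}$ in $Q_r(T,a)$. By \eqref{expansion}, we also have $|v|\le Cr^2$ in $Q_r(T,a)\cap\{\rho\ge h\}$.

Apply Lemma~\ref{Llayer} with $R=r$, $S=Cr^{2-\omega}$ and $m=\pm Cr^2$. Since $\omega\le1/p$, we have $\theta\le Cr^\omega$, so $\theta S\le Cr^2$. Therefore $|v|\le Cr^2$ in $Q_{r/2}(T,a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{gamma} and the bound on $u_t$, for $(t,x)$ near $(T,a)$,
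$$u(t,x)\ge U(\rho(x))-C\bigl(|x-a|^\gamma+|t-T|\bigr).$$
Let $t\in I\cup\{T\}$ and $|t-T|\le S\le S_0$. Put $h=(KS)^{1/(1-\beta)}$. Consider the segments of length $h$, parallel to $\nu(a)$, which start from the boundary points near $a$ with $|y|\le S^{1/\gamma}$. Since $\gamma>1-\beta$, we have $h\le S^{1/\gamma}$ if $S_0=S_0(K)$ is small.

At the lower end of each segment, $u(t,\cdot)=0$. At the upper end, $u(t,\cdot)\ge U(h/2)-CS\ge S$, provided $K$ is large. Let $J\subset(0,h)$ be the set of heights at which $|\nabla u(t,\cdot)|\ge\Lambda:=S/(2h)$. By \eqref{basic},
$$\frac S2\le C\int_Jr^{-\beta}\,dr\le C|J|^{1-\beta}.$$
By Fubini's theorem, the set where $|\nabla u(t,\cdot)|\ge\Lambda$ and $|x-a|\le CS^{1/\gamma}$ has measure at least $cS^{(n-1)/\gamma+1/(1-\beta)}$. Since $\Lambda$ is a fixed multiple of $S^{-1/(p-2)}$, this is \eqref{distr}.

Choosing the largest admissible $\Lambda$ gives \eqref{rateq}. Integrating \eqref{distr} against $\Lambda^{q_*-1}d\Lambda$ gives \eqref{ratelog} and $\nabla u(T)\notin L^{q_*}$.
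\end{proof}

\section{Exact asymptotics. Proof of Theorem~\ref{T2}}\label{Sec6}

We first give a criterion for \eqref{upper}, valid for every $s$.

\begin{lem}\label{Lupper}
Let $T$ be a transition time and $a\in\Sigma(T)$. For a boundary point $z=(t,b)\ne(T,a)$ with $t\in I\cup\{T\}$, set $r(z)=(|t-T|+|b-a|^\gamma)^{1/\gamma}$. Assume that each sequence of such points $z_j\to(T,a)$ has a subsequence along which, for some $c>0$,
\begin{equation}\label{Hupper}
u\le W\bigl(-c\,r(z_j)^\gamma,\rho\bigr)\quad\text{in }Q_{cr(z_j)}(z_j).
\end{equation}
Then $a$ is isolated in $\Sigma(T)$, and \eqref{upper} holds for $x$ near $a$.
\end{lem}

\begin{proof}
Arguing by contradiction, we see that \eqref{Hupper} holds with a single $c$ for all such $z$ close to $(T,a)$. These points are therefore regular.

Let $b$ be a boundary point nearest to $x$, and let $r=r(t,b)$. If $\delta(x)\le cr/2$, then \eqref{Hupper}, \eqref{Wprop} and \eqref{interior} give
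$$|\nabla u(t,x)|\le C\bigl(\delta(x)+r^{\gamma/(1-\beta)}\bigr)^{-\beta}.$$
If $\delta(x)>cr/2$, the same bound follows from \eqref{basic}, because $\gamma>1-\beta$. Since $|x-a|^\gamma\le C(\delta^{1-\beta}(x)+r^\gamma)$, this is \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
{\bf Step 1.} {\it The coefficients.} Let $a\in\Sigma(T)$ and use coordinates at $(T,a)$. By Propositions~\ref{Pexp} and \ref{Pgamma}, the functions below are uniformly bounded on bounded sets, and
\begin{equation}\label{blowup}
r^{-2}v(r^2t,rx)\to\ell t-A_ay\cdot y+kx_n^2\quad\text{as } r\to0,
\end{equation}
locally uniformly in $\{x_n>0\}$. The coefficients are bounded uniformly in $a$.

At times in $I$ the solution vanishes on $\partial\Omega$. By Lemma~\ref{Ltransfer}(ii), $\ell t-A_ay\cdot y\le0$ when $t$ has the sign corresponding to $I$. So $A_a\ge0$ and, for such $t$, the trace of the limit is $-\ell_a|t|-A_ay\cdot y$, with $\ell_a:=|\ell|$.

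If $a$ is nondegenerate, this trace is negative away from the origin. Lemma~\ref{Ltransfer}(i), with $r_j=r(z_j)$ and $S_j=r_j^2$, then gives \eqref{Hupper}. So if all points of $\Sigma(T)$ are nondegenerate, they are isolated, the compact set $\Sigma(T)$ is finite, and \eqref{upper} holds.

\smallskip
{\bf Step 2.} {\it The inner profile.} Let $\tau=|t-T|$ and $h=\tau^{1/(1-\beta)}$, so that $h=o(\sqrt\tau)$. For $\xi\in\R^{n-1}$, let $b_\tau(\xi)$ be the point of $\partial\Omega$ near $a$ with $y=\sqrt\tau\,\xi$. Set $H(\xi)=\ell_a+A_a\xi\cdot\xi$. By Lemma~\ref{Ltransfer}, for each $\eta>0$ and all small $\tau$,
$$W\bigl(-(H(\xi)+\eta)\tau,\rho\bigr)\le u\le W\bigl(-(H(\xi)-\eta)\tau,\rho\bigr)\quad\text{in }Q_{c\sqrt\tau}\bigl(t,b_\tau(\xi)\bigr).$$
Hence the solutions $\tau^{-1}u(t+h^2t',b_\tau(\xi)+hx')$ converge to $W(-H(\xi),x'_n)$, locally uniformly in $\{x'_n>0\}$. By interior estimates their gradients converge as well. Thus, for each $r>0$,
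\begin{equation}\label{inner}
\tau^{1/(p-2)}\bigl|\nabla u\bigl(t,b_\tau(\xi)+hre_n\bigr)\bigr|\to U'\bigl(r+\alpha(-H(\xi))\bigr).
\end{equation}

\smallskip
{\bf Step 3.} {\it Integration.} The map $(\xi,r)\mapsto b_\tau(\xi)+hre_n$ has Jacobian $\tau^{(n-1)/2}h=\tau^{q_*/(p-2)}$. Using $U''=-(U')^p$ and $(p-2)U=(U')^{2-p}$, we get
$$\int_0^\infty U'\bigl(r+\alpha(-H)\bigr)^q\,dr=\frac{[(p-2)H]^{-\frac{q-p+1}{p-2}}}{q-p+1}.$$
The integral of this quantity in $\xi$ is the term of index $a$ in \eqref{exact}. It is infinite when $a$ is degenerate.

By \eqref{inner} and Fatou's lemma, the lower limit in \eqref{exact} is at least the sum over any finite subset of $\Sigma(T)$. This proves \eqref{exact} when some point is degenerate.

Suppose that all points are nondegenerate. By \eqref{upper}, the left side of \eqref{inner} is bounded by $C(r^{1-\beta}+1+|\xi|^2)^{-1/(p-2)}$. The $q$th power of this function is integrable, since $q>q_*$. The gradient is bounded away from $\Sigma(T)$, so \eqref{exact} follows by dominated convergence.
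\end{proof}

\section{Solutions with the minimal rates. Proof of Theorem~\ref{T3}}\label{Sec7}

\subsection{A family of initial data}

We take a point of $\partial\Omega$ as origin, with $\nu(0)=e_n$. Fix smooth nonnegative functions $g_1,g_2,g_3$ as follows:
\begin{itemize}
\item $g_1(r)=0$ for $r\le1$, and $g_1(r)=r^{1-\beta}$ for $r\ge2$;
\item $g_2(y)$ is nontrivial, radial, nonincreasing and compactly supported;
\item $g_3(r)$ is nontrivial and supported in $(1,2)$.
\end{itemize}
Put $g(x)=g_2(y)g_3(x_n)$, and let $V$ solve
\begin{equation}\label{Cauchy}
\cL V=0\ \text{ for } t>0,\ x_n>0,\qquad V(0,x)=-1-g_1(x_n)+g(x),\qquad |V|\le C(1+t+x_n^{1-\beta}).
\end{equation}
This solution is unique, because $x_n^{-\beta}+|x|^2+Ct$ is a supersolution. It is given by the heat kernel in $y$ and the radial heat kernel of dimension $2+\beta$ in $x_n$. In particular,
$$V^0(t,y)=-1-G_1(t)+G_3(t)\,(e^{t\Delta}g_2)(y),\qquad G_i(t)=c\,t^{-1-\beta/2}\int_0^\infty e^{-r^2/4t}g_i(r)\,r^{1+\beta}dr .$$

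The function $e^{t\Delta}g_2$ has a unique maximum, at $y=0$, and this maximum is nondegenerate. The smooth positive function $G_3(t)(e^{t\Delta}g_2)(0)/(1+G_1(t))$ tends to $0$ as $t\to0$ and as $t\to\infty$. By Sard's theorem, after multiplying $g_3$ by a constant, we may assume that $1$ is a regular value of it, below its maximum. Let $\tau_1<\tau_2$ be the first and last times at which it equals $1$. Then
\begin{equation}\label{V0}
\begin{gathered}
V^0<0\ \text{ for } t\le\tau_1\text{ and for } t\ge\tau_2,\ \text{ except at the points }(\tau_i,0),\\
V^0=0,\qquad D_y^2V^0<0,\qquad (-1)^{i+1}V_t^0>0\qquad\text{at }(\tau_i,0).
\end{gathered}
\end{equation}

Let $K$ be large and set $S=K\lambda^\gamma$. We take $\lambda\le\lambda_0(K)$, so small that
$$S\lambda^{\beta-1}\le1/K,\qquad \alpha(-2S)\le\lambda^{\gamma+\beta}.$$
This is possible because $\gamma>1-\beta$. In this subsection, constants do not depend on $K$ or $\lambda$.

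Let $\mu=C\lambda^{\gamma+\beta-1}$. By \eqref{barrier}, for $-2S\le m<0$, the functions $(1\mp\mu)W(m,\rho_\pm)$ are respectively super- and subsolutions in $\Omega_\lambda=\{\rho<\lambda\}$. By \eqref{Wprop}, we can choose $m_\pm=-S+O(\lambda^\gamma)$ such that
$$\Psi_\pm:=(1\mp\mu)W(m_\pm,\rho_\pm)\quad\text{equals }W(-S,\lambda)\text{ on }\{\rho=\lambda\}.$$
The functions $\Psi_\pm$ agree on $\partial\Omega_\lambda$, and their gradients are bounded by some $L$.

Solve $-\Delta\Phi=\min(|\nabla\Phi|,L)^p$ in $\Omega_\lambda$ with these boundary values. Schauder's fixed point theorem and \cite[Theorem 8.34]{GT} give a solution $\Phi\in C^1(\overline{\Omega_\lambda})$. By comparison, it is unique and $\Psi_-\le\Phi\le\Psi_+$. So $|\nabla\Phi|\le L$ on the boundary, and hence everywhere by the maximum principle. Thus $\cN\Phi=0$ and $|\Phi-W(-S,\rho)|\le C\lambda^\gamma$.

Let $\chi=\chi(\rho/\lambda)$ be a cut-off function equal to $1$ for $\rho\le\lambda/4$ and to $0$ for $\rho\ge\lambda/2$. We define
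\begin{equation}\label{data}
\phi=\chi\Phi+(1-\chi)W(-S,\rho)-Sg_1(\rho/\lambda)+Sg(x/\lambda).
\end{equation}
Then $\phi\in X$ and $\phi\ge0$.

For $\rho\le\lambda/4$ we have $\cN\phi=0$. For $\rho\ge\lambda/8$, \eqref{NU} gives $|\cN[W(-S,\rho)]|\le C\lambda^{\gamma-2}$. Interior estimates then bound the gradient of $\Phi-W(-S,\rho)$ by $C\lambda^{\gamma-1}$, and its Laplacian by $C\lambda^{\gamma-2}$, for $\lambda/4\le\rho\le\lambda/2$. Altogether, $|\cN\phi|\le CS\lambda^{-2}$ in $\Omega$.

Comparing the $u_k$ with $\phi\pm CS\lambda^{-2}t$, and then with their time translates, we get $|u_t|\le CS\lambda^{-2}$. Hence $\hat v(t,x):=S^{-1}v(\lambda^2t,\lambda x)$ satisfies
\begin{equation}\label{apriori}
|\hat v_t|\le C,\qquad |\hat v|\le C\bigl(1+t+(\rho(\lambda x)/\lambda)^{1-\beta}\bigr).
\end{equation}

\begin{lem}\label{Lmacro}
Along any sequence with $K\to\infty$ and $\lambda\le\lambda_0(K)$, we have $\hat v\to V$ locally uniformly in $\{x_n>0\}$. Moreover $T^*/\lambda^2\to\tau_1$, $T^r/\lambda^2\to\tau_2$, and $|a|=o(\lambda)$ uniformly for $a\in\Sigma(T^*)\cup\Sigma(T^r)$.
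\end{lem}

\begin{proof}
{\bf Step 1.} {\it Small times.} Compare $u$ with $(1-\mu)W(-S/2,\rho_+)$ in $\{\rho<\lambda/4\}$. At $t=0$ this supersolution lies above $\Psi_+\ge\phi$. On $\{\rho=\lambda/4\}$ it is at least $U(\lambda/4)-S/2-C\lambda^\gamma$, whereas
$$u\le U(\lambda/4)-S+C\lambda^\gamma+CS\lambda^{-2}t .$$
So, for some fixed $\tau_0>0$, there is no singular time in $(0,\tau_0\lambda^2]$.

\smallskip
{\bf Step 2.} {\it Large times.} For some $C_0$, the function $U(\rho)-S(\rho/\lambda)^{1-\beta}+C_0S$ lies above $\phi$. Up to an additive constant it is a multiple of $U(\rho)$, with a factor in $(0,1)$. So it is a supersolution in $\Omega$, by Lemma~\ref{Lrho}. Hence, for all $t$,
$$v\le C_0S-S(\rho/\lambda)^{1-\beta}.$$
Apply Lemma~\ref{Llayer}(i) with $C_0S$ in place of $S$, and with $m=-C_0S$, $h=L\lambda$ and $R=L^2\lambda$, where $L$ is large and fixed. It shows that there is no singular time after $L^4\lambda^2$.

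\smallskip
{\bf Step 3.} {\it Intermediate times.} Let $b=b_\lambda\in\partial\Omega$, and rescale $v$ around $b$ instead of $0$. By \eqref{apriori} and Lemma~\ref{Leq}(i), a subsequence converges to the solution of \eqref{Cauchy}, with $g$ translated if $b/\lambda$ converges, and with $g$ replaced by $0$ if $|b|/\lambda\to\infty$. For $b=0$ this gives $\hat v\to V$.

When $g$ is absent, the trace of the limit is negative. By Lemma~\ref{Ltransfer}(i), the rescaled singular points therefore remain bounded and accumulate only on $\{V^0\ge0\}$. By Lemma~\ref{Ltransfer}(ii), if $V^0(\tau,0)>0$, then $\lambda^2\tau$ is eventually a singular time. The lemma now follows from \eqref{V0}.
\end{proof}

\subsection{Smooth domains}

\begin{proof}[Proof of Theorem~\ref{T3}(i)]
Take a sequence as in Lemma~\ref{Lmacro}. Let $T=T^*$ and $i=1$, or $T=T^r$ and $i=2$. Choose any points $a\in\Sigma(T)$. By \eqref{apriori}, condition \eqref{flat} holds at $(T,a)$ with $R=\lambda\sqrt{\tau_1}/2$ and with $CS$ in place of $S$.

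Let $P$ be given by Proposition~\ref{Pexp}. The polynomials $S^{-1}P(\lambda^2t,\lambda x)$ are bounded. Passing to the limit in \eqref{expansion}, we see that they converge to the Taylor polynomial of $V$ at $(\tau_i,0)$. By \eqref{V0}, far enough along the sequence, all points of $\Sigma(T)$ are nondegenerate. We conclude by Theorem~\ref{T2}.
\end{proof}

\subsection{Domains of lower regularity}\label{rough}

Here $n\ge2$ and $s<2+\beta$, so that $\gamma=s-\beta<2$.

\begin{lem}\label{LZ}
There exist $c_s\ne0$ and a solution $Z(x)$ of $\cL Z=0$ in $\{x_n>0\}$, homogeneous of degree $\gamma$ and radial in $y$, such that
$$Z=-c_s|y|^sU'(x_n)-|y|^\gamma+O\bigl(x_n^{1-\beta}|x|^{s-1}\bigr).$$
\end{lem}

\begin{proof}
For a function $|x|^\gamma f(\xi)$ with $\xi=x_n^2/|x|^2$, the equation becomes
$$\xi(1-\xi)f''+\Bigl(1+\frac\beta2-\frac{n+1+\beta}2\,\xi\Bigr)f'+\frac{\gamma(s+n-1)}4f=0 .$$
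The solution regular at $\xi=1$ is $f={}_2F_1\bigl(-\frac\gamma2,\frac{s+n-1}2;\frac{n-1}2;1-\xi\bigr)$. The connection formula \cite[15.3.6]{AbS} gives $f=(c_1\xi^{-\beta/2}+c_2)+O(\xi^{1-\beta/2})$, where
$$c_1=\frac{\Gamma(\frac{n-1}2)\Gamma(\frac\beta2)}{\Gamma(-\frac\gamma2)\Gamma(\frac{s+n-1}2)},\qquad
c_2=\frac{\Gamma(\frac{n-1}2)\Gamma(-\frac\beta2)}{\Gamma(\frac{n-1+\gamma}2)\Gamma(-\frac s2)} .$$
Both constants are nonzero, since $0<\gamma<2$ and $s\ne2$. Take $Z=-|x|^\gamma f/c_2$ and $c_s=c_1\beta^{-\beta}/c_2$. Replacing $|x|$ by $|y|$ in the two leading terms produces an error of the stated size.
\end{proof}

Let $\Omega$ be any bounded domain which is invariant under $y\mapsto-y$, coincides with $\{x_n>c_s|y|^s\}$ near the origin, and is smooth elsewhere. Then $\rho$, the data \eqref{data} and the solution $u$ are even in $y$.

By the last assertion of Lemma~\ref{Lrho}, $\rho=(x_n-c_s|y|^s)(1+O(|x|^{s-1}))$. Set $w=u-U(x_n)-Z$. Expanding $U(\rho)$ and using Lemma~\ref{LZ}, we get, for small $|x|$ and $x_n\ge C|x|^s$,
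\begin{equation}\label{vw}
v=w-|y|^\gamma+O\bigl(x_n^{1-\beta}|x|^{s-1}+x_n^{-1-\beta}|x|^{2s}\bigr).
\end{equation}
We write $\hat w(t,x)=S^{-1}w(\lambda^2t,\lambda x)$. In these rescaled variables, the last error term in \eqref{vw} carries a factor $\lambda^{s-1}$.

\begin{proof}[Proof of Theorem~\ref{T3}(ii)]
Let $T$ denote either $T^*$ (with $i=1$) or $T^r$ (with $i=2$), and let $\hat T=T/\lambda^2$. Put $\kappa=(s_0-1)/3$, and fix $\omega>0$ so small that Lemma~\ref{Lthin} applies with $m=\gamma$ and with $m=0$.

\smallskip
{\bf Step 1.} {\it Choice of $K$.} For each large $K$, choose a sequence $\lambda\to0$ along which $\hat T$ converges to some $\tau$, and $\hat w$ converges locally uniformly in $\{x_n>0\}$ to some $V_K$. By Lemma~\ref{Leq}(ii), $\cL V_K=0$. By \eqref{apriori} and \eqref{vw}, $V_K$ is bounded on bounded sets, uniformly in $K$.

Lemma~\ref{Lmacro} implies $V_K\to V$ locally uniformly in $\{x_n>0\}$ as $K\to\infty$. By Lemma~\ref{Lreg}, the traces converge in $C^2_{loc}$. In view of \eqref{V0}, we may thus fix $K$ and a ball $\mathcal O$ around $(\tau_i,0)$ such that:
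\begin{itemize}
\item $V_K^0$ is even and concave in $y$, and $(-1)^{i+1}\partial_tV_K^0>0$, in $\mathcal O$;
\item $\mathcal O$ contains all limit points of $(\hat T,a/\lambda)$, for $a\in\Sigma(T)$.
\end{itemize}
From now on, constants may depend on $K$.

Let $a=a_\lambda\in\Sigma(T)$, and let $(y_\infty,0)$ be a limit point of $a/\lambda$. By \eqref{vw} and Lemma~\ref{Ltransfer}, the function $V_K^0(\tau,y)-K^{-1}|y|^\gamma$ is nonpositive, and it is nonnegative at $y_\infty$. Its only maximum point in $\mathcal O$ is $y=0$. Hence $r_0:=|a|/\lambda\to0$.

\smallskip
{\bf Step 2.} {\it The profile at time $T$.} We use the rescaled variables, with $d$ measured from $(\hat T,0)$ and $D=d+r_0$. Proposition~\ref{Pgrowth}, applied at $(T,a)$, gives $|\hat v|\le CD^\gamma$ in a fixed ball. Where $x_n>D^{1+\kappa}$, \eqref{vw} then gives $|\hat w|\le CD^\gamma$. The rescaled version of $u-U(x_n)=w+Z$ is therefore $O(D^sx_n^{-\beta})$ there. By Lemma~\ref{Leq}(ii),
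$$x_n^2|\cL\hat w|\le CD^{2s}x_n^{-1-\beta}\le CD^{\gamma+\kappa}.$$

After a fixed dilation, we apply Lemma~\ref{Lthin} with $m=\gamma$. The polynomial has degree at most $1$. Since $\hat w$ is even in $y$, it can be taken to be a constant $c_\lambda$. So, for small $d$ and $x_n>CD^{1+\kappa}$,
\begin{equation}\label{cusp}
|\hat w-c_\lambda|\le CD^{\gamma+\omega}(D/x_n)^\sigma .
\end{equation}

Suppose that $a\ne0$ along a subsequence. Evaluating \eqref{cusp} at $x=r_0e_n$ shows that $c_\lambda=O(r_0^\gamma)$. So we may assume $Kc_\lambda/r_0^\gamma\to c'$. By \eqref{vw} and \eqref{cusp},
$$|a|^{-\gamma}v(T+|a|^2t,|a|x)=c'-|y|^\gamma+O(x_n^{1-\beta}|x|^{s-1})+o(1),$$
locally uniformly in $\{x_n>0\}$. We apply Lemma~\ref{Ltransfer} twice. Since $u(T,0)=0$, it gives $c'\le0$. Since $(T,a)$ is singular, it gives $c'-1\ge0$. This is a contradiction.

Thus $\Sigma(T)=\{0\}$ for small $\lambda$. Then $r_0=0$, and so $c_\lambda=0$. For each such $\lambda$, as $x\to0$ in any cone $\{x_n\ge\eta|x|\}$,
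\begin{equation}\label{final}
v(T,x)=-|y|^\gamma+O(x_n^{1-\beta}|x|^{s-1})+o(|x|^\gamma).
\end{equation}

\smallskip
{\bf Step 3.} {\it The time derivative.} We return to the rescaled variables. Let $r$ be small and $|t_1-\hat T|\le r^\gamma$. Now measure $d$ from $(t_1,0)$, and let $D=d+r$. Since $|\hat v(\hat T,x)|\le C|x|^\gamma$ and $|\hat v_t|\le C$, we have $|\hat v|\le CD^\gamma$. Where $x_n>D^{1+\kappa}$, Lemma~\ref{Leq}(i) gives
$$x_n^2|\cL\hat v_t|\le C\bigl(D^\gamma x_n^{\beta-1}+D^{s_0}/x_n\bigr)\le CD^\kappa .$$
By Lemma~\ref{Lthin} with $m=0$, there is a number $c=c(\lambda,r,t_1)$ such that, for small $d$ and $x_n>CD^{1+\kappa}$,
\begin{equation}\label{ut}
|\hat v_t-c|\le CD^\omega(D/x_n)^\sigma .
\end{equation}
Here $C$ does not depend on $\lambda$, $r$ or $t_1$.

Let $\ell=\partial_tV_K^0(\tau,0)$, which is nonzero. By interior estimates, $\hat v_t\to\partial_tV_K$ locally uniformly in $\{x_n>0\}$. Evaluate \eqref{ut} at $(t_1,r_1e_n)$, with $r_1$ small and fixed. We get $|c-\ell|\le|\ell|/2$ for all small $\lambda$ and $r$.

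We now fix one such $\lambda$, for which the conclusions of Step 2 also hold at both $T^*$ and $T^r$. Integrate \eqref{ut} in $t_1$, and recall the sign of $\ell$. In the original variables we obtain $c_1>0$ such that, as $r\to0$,
\begin{equation}\label{mono}
r^{-\gamma}\bigl(v(t,rx)-v(T,rx)\bigr)\le-c_1r^{-\gamma}|t-T|+o(1).
\end{equation}
This holds uniformly for $t\in I$ with $|t-T|\le r^\gamma$, and locally uniformly in $\{x_n>0\}$.

\smallskip
{\bf Step 4.} {\it Conclusion.} Let $z_j=(t_j,b_j)\to(T,0)$ be as in Lemma~\ref{Lupper}, and let $r_j=r(z_j)$. Along a subsequence, $r_j^{-\gamma}|t_j-T|\to\theta$ and $b_j/r_j\to(y_\infty,0)$, with $\theta+|y_\infty|^\gamma=1$. The functions $r_j^{-\gamma}v(t_j+r_j^2t,r_jx)$ are uniformly bounded for $d<2$. Since $r_j^2=o(r_j^\gamma)$, it follows from \eqref{final} and \eqref{mono} that
$$\limsup_j\ r_j^{-\gamma}v(t_j+r_j^2t,r_jx)\le-c_1\theta-|y|^\gamma+Cx_n^{1-\beta}|x|^{s-1},$$
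locally uniformly in $Q_2^+$. The right side is negative at $x=(y_\infty,0)$. Lemma~\ref{Ltransfer}(i) gives \eqref{Hupper}, and Lemma~\ref{Lupper} gives \eqref{upper}.
\end{proof}

\section{Appendix: Proofs of Lemmas~\ref{Lreg} and \ref{Lthin}}

\begin{proof}[Proof of Lemma~\ref{Lreg}]
It suffices to work in small cylinders centered on $\{x_n=0\}$. Let $\partial$ denote any derivative in $(t,y)$, of any order. After convolution in these variables, we may assume that $\partial V=O(x_n^{-\sigma})$. The bounds obtained below do not depend on the convolution.

The equation reads $(x_n^{1+\beta}V_{x_n})_{x_n}=x_n^{1+\beta}(V_t-\Delta_yV)$. So $x_n^{1+\beta}V_{x_n}$ has a limit as $x_n\to0$. This limit is zero, because $V=O(x_n^{-\sigma})$ and $\sigma<\beta$. The same argument applies to $\partial V$, whence
\begin{equation}\label{ODE}
\partial V_{x_n}=x_n^{-1-\beta}\int_0^{x_n}r^{1+\beta}\,(\partial_t-\Delta_y)\partial V\,dr .
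\end{equation}

In particular, no boundary terms arise in the energy estimates for the measure $x_n^{1+\beta}dx\,dt$. Test the equation for $\partial V$ with $\zeta^2\partial V$ and with $\zeta^2\partial V_t$, where $\zeta$ is a cut-off function. By induction, each $\partial V$ is bounded in the weighted $L^2$ space on a smaller cylinder.

By the Sobolev inequality in $(t,y)$, the function $\sup_{t,y}|\partial V|$ is bounded in $L^2(x_n^{1+\beta}dx_n)$. The Cauchy--Schwarz inequality in \eqref{ODE} gives $|\partial V_{x_n}|\le Cx_n^{-\beta/2}$. Hence each $\partial V$ is bounded, and continuous up to $x_n=0$. Using \eqref{ODE} twice more, we obtain
$$V=V^0+\frac{x_n^2}{2(2+\beta)}\,(V^0_t-\Delta_yV^0)+O(x_n^4).$$
Taylor's formula for $V^0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lthin}]
Let $\tilde w=w\,\chi(x_n/D^{1+\kappa})$, where $\chi$ is smooth, $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. In $Q^+_{3/4}$, interior estimates give $x_n|\nabla w|\le CD^{m-\omega}$ on the support of the cut-off. Where the cut-off is not constant, we have $(D/x_n)^\sigma\ge cD^{-\kappa\sigma}\ge cD^{-2\omega}$. Therefore $f:=\cL\tilde w$ satisfies
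$$|\tilde w|\le Cx_n^{-\sigma},\qquad |f|\le CD^{m+\omega+\sigma}x_n^{-2-\sigma}\qquad\text{in }Q^+_{3/4}.$$

Use a dyadic partition of unity to write $f=\sum_{i\ge1}f_i$ in $Q^+_{1/2}$, with $f_i$ supported in $\{2^{-i-1}<d<\frac32\,2^{-i}\}$. If $r_0>0$, gather all the terms with $2^{-i}\le r_0$ into a single last one. Then $|f_i|\le C2^{-i(m+\omega+\sigma)}x_n^{-2-\sigma}$ for every $i$.

Since $\cL x_n^{-\sigma}=\sigma(\beta-\sigma)x_n^{-2-\sigma}$, we can solve $\cL w_i=f_i$ in $Q_1^+$ with
$$|w_i|\le C2^{-i(m+\omega+\sigma)}x_n^{-\sigma}.$$
Indeed, solve with zero data in a cylinder intersected with $\{x_n>\eta\}$, and let $\eta\to0$. The function $w_0=\tilde w-\sum_{i\ge1}w_i$ satisfies $\cL w_0=0$ and $|w_0|\le Cx_n^{-\sigma}$ in $Q^+_{1/2}$.

Each $w_i$, $i\ge0$, other than the last one, solves the homogeneous equation in $Q^+_{2^{-i-1}}$. By Lemma~\ref{Lreg} and scaling, there are polynomials $P_i$ of degree at most $m$ such that
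$$|w_i-P_i|\le C2^{-i(m+\omega)}(2^id)^{\lfloor m\rfloor+1}\ \text{ in }Q^+_{2^{-i-2}},\qquad
|P_i|\le C\sum_{0\le j\le m}2^{-i(m+\omega-j)}d^j .$$
For the last term we take $P_i=0$. Put $P=\sum_iP_i$.

At a given point, use the first bound for the indices with $2^{-i}>4D$. For the other indices, bound $w_i$ and $P_i$ separately. Since $\lfloor m\rfloor<m+\omega<\lfloor m\rfloor+1$, all the sums are geometric, and their total is at most $CD^{m+\omega}(D/x_n)^\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AbS} M. Abramowitz, I. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{AS} A. Attouchi, Ph. Souplet, Gradient blow-up rates and sharp gradient estimates for diffusive Hamilton-Jacobi equations, \emph{Calc. Var. Partial Differential Equations} 59 (2020); arXiv:1912.00626.

\bibitem{AFV} A. Audrito, G. Fioravanti, S. Vita, Higher order Schauder estimates for degenerate or singular parabolic equations, arXiv:2403.08575.

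\bibitem{BDL} G. Barles, F. Da Lio, On the generalized Dirichlet problem for viscous Hamilton-Jacobi equations, \emph{J. Math. Pures Appl.} 83 (2004), 53--75.

\bibitem{BSW} M. Ben-Artzi, Ph. Souplet, F. Weissler, The local theory for viscous Hamilton-Jacobi equations in Lebesgue spaces, \emph{J. Math. Pures Appl.} 81 (2002), 343--378.

\bibitem{CZ} A. P. Calder\'on, A. Zygmund, Local properties of solutions of elliptic partial differential equations, \emph{Studia Math.} 20 (1961), 171--225.

\bibitem{Ch} L. D. Chabi, Local existence and blow-up behavior for the diffusive Hamilton-Jacobi equation in a half-space with unbounded initial data, arXiv:2606.25624.

\bibitem{CS} L. D. Chabi, Ph. Souplet, Classification of entire and ancient solutions of the diffusive Hamilton-Jacobi equation, arXiv:2507.12214.

\bibitem{CG} G. Conner, C. Grant, Asymptotics of blowup for a convection-diffusion equation with conservation, \emph{Differential Integral Equations} 9 (1996), 719--728.

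\bibitem{DS} D. De Silva, Free boundary regularity for a problem with right hand side, \emph{Interfaces Free Bound.} 13 (2011), 223--238.

\bibitem{FPS} R. Filippucci, P. Pucci, Ph. Souplet, A Liouville-type theorem in a half-space and its applications to the gradient blow-up behavior for superquadratic diffusive Hamilton-Jacobi equations, \emph{Comm. Partial Differential Equations} 45 (2020), 321--349.

\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GH} J.-S. Guo, B. Hu, Blowup rate estimates for the heat equation with a nonlinear gradient source term, \emph{Discrete Contin. Dyn. Syst.} 20 (2008), 927--937.

\bibitem{Li} G. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MT} H. Miura, J. Takahashi, Blow-up of the critical norm for a supercritical semilinear heat equation, arXiv:2206.10790.

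\bibitem{MS2} N. Mizoguchi, Ph. Souplet, Optimal condition for blow-up of the critical $L^q$ norm for the semilinear heat equation, \emph{Adv. Math.} 355 (2019); arXiv:1812.11352.

\bibitem{MS} N. Mizoguchi, Ph. Souplet, Complete classification of gradient blow-up and recovery of boundary condition for the viscous Hamilton-Jacobi equation, arXiv:2110.12934.

\bibitem{PS1} A. Porretta, Ph. Souplet, The profile of boundary gradient blowup for the diffusive Hamilton-Jacobi equation, \emph{Int. Math. Res. Not.} 17 (2017), 5260--5301.

\bibitem{PS2} A. Porretta, Ph. Souplet, Analysis of the loss of boundary conditions for the diffusive Hamilton-Jacobi equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 1913--1923.

\bibitem{PS} A. Porretta, Ph. Souplet, Blow-up and regularization rates, loss and recovery of boundary conditions for the superquadratic viscous Hamilton-Jacobi equation, \emph{J. Math. Pures Appl.} 133 (2020), 66--117; arXiv:1811.01612.

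\bibitem{PZ} A. Porretta, E. Zuazua, Null controllability of viscous Hamilton-Jacobi equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012), 301--333.

\bibitem{Sa} O. Savin, Small perturbation solutions for elliptic equations, \emph{Comm. Partial Differential Equations} 32 (2007), 557--578.

\bibitem{SZ} Ph. Souplet, Q. S. Zhang, Global solutions of inhomogeneous Hamilton-Jacobi equations, \emph{J. Anal. Math.} 99 (2006), 355--396.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Wa} X.-J. Wang, Schauder estimates for elliptic and parabolic equations, \emph{Chinese Ann. Math. Ser. B} 27 (2006), 637--642.

\end{thebibliography}

\end{document}
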